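\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dense and nondense orbits via sumsets]{Simultaneous dense and nondense orbits via sumsets and mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi and Tseng used measure rigidity to prove that the points which stay away from a finite set under the $\times n$-map, or under a hyperbolic automorphism of the $2$-torus, and which give rise to a dense diagonal orbit in the space of lattices, form a set of full Hausdorff dimension. We give a short proof whose only input from homogeneous dynamics is exponential mixing. The points with nondense orbit include a translate of a sumset $K+K$ with $K$ of nearly full dimension, and on such a sumset equidistribution follows from mixing and the Cauchy--Schwarz inequality. The proof applies to every hyperbolic toral endomorphism in every dimension.
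\end{abstract}

\maketitle

\section{Introduction}

For a continuous map $F:Y\to Y$, write $D(F)$ for the set of points with dense forward orbit. For a finite set $\cS\subset Y$, write $ND(F,\cS)$ for the set of points whose orbit closure is disjoint from $\cS$; here the orbit is two-sided if $F$ is invertible and forward otherwise. In hyperbolic systems the first set typically has full measure, while the second is null but has full Hausdorff dimension. Neither fact tells us whether two such sets, coming from different maps, meet. Bergelson, Einsiedler and Tseng~\cite{BET} showed that the intersection has full dimension for certain commuting maps of compact spaces. Shi and Tseng~\cite{ST} did the same when the dense orbit lies in the space of lattices, which is not compact. (See~\cite{KW} for later developments.) The aim of this paper is to give a simple proof of the theorems of Shi and Tseng.

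\subsection{Statement of results}
Fix $d\ge1$. Let $\TT^d=\RR^d/\ZZ^d$, $G=\SL_{d+1}(\RR)$ and $X=G/\SL_{d+1}(\ZZ)$, and let $\mu$ be the $G$-invariant probability measure on $X$. Put
\[
g_t=\begin{pmatrix}e^t1_d&0\\0&e^{-dt}\end{pmatrix},\qquad
u(s)=\begin{pmatrix}1_d&s\\0&1\end{pmatrix},\qquad
h(s)=u(s)\SL_{d+1}(\ZZ).
\]
We regard $h$ as an embedding of $\TT^d$ in $X$. For $t>0$ let
\[
\widetilde D(g_t)=\{s\in\TT^d:\ \{g_t^{\,j}h(s):j=0,1,2,\dots\}\text{ is dense in }X\}.
\]
An endomorphism of $\TT^d$ is \emph{hyperbolic} if it is induced by an integer matrix $\alpha$ with $\det\alpha\neq0$ and with no eigenvalue of modulus $1$. The $\times n$-map $T_n$ of the circle, $n\ge2$, is an example.

\begin{thm}\label{thm:main}
Let $T$ be a hyperbolic endomorphism of $\TT^d$, let $\cS\subset\TT^d$ be finite, and let $t_0>0$. Then $ND(T,\cS)\cap\widetilde D(g_{t_0})$ has Hausdorff dimension $d$.
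\end{thm}

Lifting to $\RR^d$ does not change dimension. So the case $T=T_n$ and the case $\alpha\in\SL_2(\ZZ)$ are the two main results of Shi and Tseng, \cite[Theorems 1.1 and 1.4]{ST}. We also recover their refinement to countable intersections.

\begin{thm}\label{thm:countable}
Let $T$ and $\cS$ be as in Theorem~\ref{thm:main}, and let $t_1,t_2,\ldots$ be positive. Then
\[
ND(T,\cS)\cap\bigcap_i\widetilde D(g_{t_i})
\]
has Hausdorff dimension $d$. If $T=T_n$, this remains true after intersecting with all the sets $D(T_m)$ for which $m\ge2$ and $\log m/\log n$ is irrational.
\end{thm}

\begin{rema}
Theorem~\ref{thm:countable} contains \cite[Theorems 1.3 and 1.5]{ST}. The latter also asks for density under every hyperbolic automorphism $\beta$ of $\TT^2$ that commutes with $\alpha$ and generates with it an action having no rank-one factor. This is no further condition: a commuting $\beta$ is a unit of the real quadratic field $\mathbb Q[\alpha]$, so $\langle\alpha\rangle$ has finite index in $\langle\alpha,\beta\rangle$. The applications to the Gauss map and to well approximable vectors, \cite[Corollaries 1.2 and 1.6]{ST}, are deduced there from the statements of these theorems, and so they follow as well.
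\end{rema}

\subsection{Ideas in the proof}
The proof in~\cite{ST}, which builds on~\cite{BET,EFS,Shi}, obtains a $T$-invariant measure of large entropy on $ND(T,\cS)$ from Schmidt games and the variational principle. As nothing more is known about this measure, its translates under $g_t$ are studied using measure rigidity~\cite{Lin,EKL} and bounds on escape of mass~\cite{EK,Kad}. One could now work instead with self-similar measures. Their translates have been studied by Simmons and Weiss~\cite{SW} through the classification of stationary measures, by Khalil and Luethi~\cite{KL} through $S$-arithmetic spectral gaps, and by B\'enard, He and Zhang~\cite{BHZ} through projection theorems.

We choose a measure for which none of these tools is needed. Expand points of $\TT^d$ in digits adapted to $T$. To keep an orbit away from $\cS$, it is enough to prescribe the digits on a periodic set of positions of small density. Let $K$ consist of the points whose digits \emph{vanish} in these positions. Then $K$ has nearly full dimension, and the vanishing survives addition. Hence $ND(T,\cS)$ contains a translate of $K+K$, and so it carries a convolution of two measures of nearly full dimension. By Parseval's identity, such a convolution equidistributes under $g_t$ as soon as the Fourier coefficients of $s\mapsto f(g_th(s))$, for $f$ of mean zero, decay uniformly at some fixed exponential rate. Mixing supplies such a rate. The limit is identified directly as $\mu$, so escape of mass needs no separate treatment.

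The closest earlier work is that of Datta and Jana~\cite{DJ}. For $d=1$ they use automorphic forms to prove equidistribution for convolutions of Ahlfors regular measures of dimension greater than $39/64$. They also point out that Venkatesh's bound on Fourier coefficients \cite[Theorem 3.2]{Ven} would suffice in dimension close to $1$. Section~\ref{sec:equi} carries out that remark for all $d$, using Venkatesh's van der Corput argument and Margulis' thickening argument in the effective form of~\cite{KM96,KM12}. The digit expansion is the coding by homoclinic points of Vershik~\cite{Ver} and of Einsiedler and Schmidt~\cite{ES}. Our contribution is Proposition~\ref{prop:sumset}, which brings the problem within reach of these methods. We neither need nor reprove the statements of~\cite{ST} about arbitrary invariant measures of positive entropy.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

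We use the maximum norm $|\cdot|$ on $\RR^d$ and the induced distance on $\TT^d$. A probability measure $\nu$ on $\TT^d$ is \emph{$(d-\epsilon)$-Frostman} if $\nu(B(x,r))\ll r^{d-\epsilon}$ uniformly in $x\in\TT^d$ and $0<r<1$. This property is preserved by convolution with any probability measure.

We begin with the digits. Let $\Sigma$ be the additive group of bounded sequences $z=(z_i)_{i\in\ZZ}$ in $\ZZ^d$, and let $\tau$ be the shift, $(\tau z)_i=z_{i+1}$.

\begin{lem}\label{lem:digits}
There are a homomorphism $\pi:\Sigma\to\TT^d$, a finite set $\Delta\subset\ZZ^d$, and constants $C>0$ and $0<\theta<1$ such that:
\begin{enumerate}
\item[(a)] $T\circ\pi=\pi\circ\tau$;
\item[(b)] if $z_i=0$ for $|i|\le j$, then $|\pi(z)|\le C\theta^j\sup_i|z_i|$;
\item[(c)] there is a Borel map $s\mapsto z(s)$ from $\TT^d$ to $\Delta^\ZZ$ with $\pi(z(s))=s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi_+$ and $\Pi_-$ be the complementary projections onto the expanding and contracting subspaces of $\alpha$. Put $A_i=\alpha^{-i}\Pi_+$ for $i\ge1$ and $A_i=-\alpha^{-i}\Pi_-$ for $i\le0$. These matrices commute with $\alpha$ and have norm $O(\theta^{|i|})$ for some $0<\theta<1$. Moreover,
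\begin{equation}\label{eq:green}
\alpha A_1-A_0=1_d,\qquad \alpha A_{i+1}-A_i=0\quad(i\ne0).
\end{equation}
Define $\pi(z)=\sum_iA_iz_i\bmod\ZZ^d$. Then (b) is clear, and (a) holds because $\alpha\sum_iA_iz_i-\sum_iA_iz_{i+1}=z_1\in\ZZ^d$ by \eqref{eq:green}.

For (c), use a Borel right inverse of $T$ to extend the forward orbit of $s$ to a sequence $(s_i)_{i\in\ZZ}$ with $s_0=s$ and $Ts_i=s_{i+1}$. Let $x_i\in[0,1)^d$ represent $s_i$, and put $z_i(s)=\alpha x_{i-1}-x_i$. These are integer vectors, bounded in terms of $\alpha$, and $\sum_iA_iz_i(s)=x_0$ by \eqref{eq:green}.
\end{proof}

For $T=T_n$ we have $\pi(z)=\sum_{i\ge1}z_in^{-i}$, and $z_1(s),z_2(s),\ldots$ are the usual base $n$ digits of $s$.

\begin{prop}\label{prop:sumset}
For every $\epsilon>0$ there are a point $a\in\TT^d$ and a $(d-\epsilon)$-Frostman measure $\nu$ such that $\delta_a*\nu*\nu$ gives full measure to $ND(T,\cS)$.
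\end{prop}

\begin{proof}
We may assume that $\cS\neq\emptyset$. Let $M=\max_{v\in\Delta}|v|$, and fix an integer $\ell\ge3$ so large that
\begin{equation}\label{eq:ell}
(\#\Delta)^{6/\ell}\le\theta^{-\epsilon}
\qquad\text{and}\qquad
3MC\theta^\ell<\frac1{2\ell^2\,\#\cS}.
\end{equation}
Put $L=\ell^2$ and $W=L\ZZ+\{-\ell,\dots,\ell\}$. Split each $s\in\TT^d$ as $s=b(s)+c(s)$, where
\[
b(s)=\pi\big(z(s)\mathbf 1_{\ZZ\setminus W}\big),\qquad
c(s)=\pi\big(z(s)\mathbf 1_W\big).
\]
Let $\nu$ be the image of Lebesgue measure under $b$.

\smallskip
\emph{The Frostman bound.} Given $0<r<1$, choose $j\geq1$ with $\theta^j\le r<\theta^{j-1}$. By Lemma~\ref{lem:digits}(b), the digits $z_i(s)$ with $i\in W\cap[-j,j]$ determine $c(s)$ up to $O(r)$. There are at most $6j/\ell+6\ell$ such positions. So, by \eqref{eq:ell}, the set $c(\TT^d)$ is covered by $O(r^{-\epsilon})$ balls of radius $O(r)$. If $b(s)\in B(x,r)$, then $s\in B(x,r)+c(\TT^d)$. Hence $\nu(B(x,r))\ll r^{d-\epsilon}$.

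\smallskip
\emph{Avoiding $\cS$.} The set $\cS'=\bigcup_{0\le i<L}T^i\cS$ has at most $L\,\#\cS$ points. Looking at first coordinates, we find $p\in\TT^d$ at distance at least $1/(2L\,\#\cS)$ from $\cS'$. By \eqref{eq:ell}, the closed ball $Q$ of radius $3MC\theta^\ell$ about $p$ is disjoint from $\cS'$. Let $z^*$ be the $L$-periodic sequence that agrees with $z(p)$ on $[-\ell,\ell]$ and vanishes off $W$. Put $a=\pi(z^*)$.

For any $s,s'\in\TT^d$, the point $y=a+b(s)+b(s')$ equals $\pi(w)$, where
\[
w=z^*+\big(z(s)+z(s')\big)\mathbf 1_{\ZZ\setminus W}.
\]
For each $k\in\ZZ$, the sequence $\tau^{kL}w-z(p)$ vanishes on $[-\ell,\ell]$ and is bounded by $3M$. By Lemma~\ref{lem:digits}, $T^{kL}y\in Q$ for all $k\ge0$, and for all $k\in\ZZ$ if $T$ is invertible. The orbit of $y$ therefore lies in the closed set $\bigcup_{0\le i<L}T^{-i}Q$, which is disjoint from $\cS$. Thus $y\in ND(T,\cS)$. Finally, $y$ has law $\delta_a*\nu*\nu$ when $s$ and $s'$ are independent and uniformly distributed.
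\end{proof}

The next two propositions, proved in Sections~\ref{sec:equi} and~\ref{sec:dense}, do not involve $T$.

\begin{prop}\label{prop:equi}
There is $\epsilon_0=\epsilon_0(d)>0$ with the following property. If $0<\epsilon<\epsilon_0$ and $\nu_1,\nu_2$ are $(d-\epsilon)$-Frostman measures on $\TT^d$, then $(g_t)_*h_*(\nu_1*\nu_2)\to\mu$ in the weak-$*$ topology as $t\to\infty$.
\end{prop}

\begin{prop}\label{prop:dense}
Let $Y$ be $X$ or $\TT$. Let $F:Y\to Y$ be continuous, with an ergodic invariant probability measure $\lambda$ of full support. If $\omega$ is a probability measure on $Y$ and $\frac1J\sum_{j=0}^{J-1}F^j_*\omega\to\lambda$ in the weak-$*$ topology, then $\omega(D(F))=1$.
\end{prop}

\subsection{Finishing the proof of Theorem~\ref{thm:main}}\label{sec:finish}
Let $0<\epsilon<\epsilon_0$, and let $\sigma=(\delta_a*\nu)*\nu$ be the measure from Proposition~\ref{prop:sumset}. Proposition~\ref{prop:equi} gives $(g_{t_0}^{\,j})_*h_*\sigma\to\mu$ as $j\to\infty$. The map $g_{t_0}$ is mixing (Theorem~\ref{thm:mixing}) and hence ergodic, so Proposition~\ref{prop:dense} applies to $\omega=h_*\sigma$. Therefore
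\[
\sigma\big(ND(T,\cS)\cap\widetilde D(g_{t_0})\big)=1.
\]
Since $\sigma$ is $(d-\epsilon)$-Frostman, the mass distribution principle shows that this set has dimension at least $d-\epsilon$. Let $\epsilon\to0$. \qed

\section{Proof of Theorem~\ref{thm:countable}}

The measure $\sigma$ of Section~\ref{sec:finish} does not depend on $t_0$, so it gives full measure to $\bigcap_i\widetilde D(g_{t_i})$. This proves the first assertion. For the second, let $T=T_n$. It suffices to show that $\sigma(D(T_m))=1$ when $\log m/\log n$ is irrational. Statements of this kind go back to Cassels~\cite{Cas} and Schmidt~\cite{Sch}; we average over scales, as Hochman does in~\cite{Hoc}.

Write $e(x)=e^{2\pi ix}$ and $B=n^L$. The measure $\nu$ is the law modulo $1$ of $Z=\sum_{i\ge1,\,i\notin W}z_in^{-i}$, where the digits $z_i$ are independent and uniform. For $\xi\in\RR$ put $\Phi(\xi)=|\mathbb E\,e(\xi Z)|^2$, so that $|\widehat\sigma(k)|=\Phi(|k|)$ for $k\in\ZZ$. Since $W$ is $L$-periodic, $BZ$ is the sum of a copy of $Z$ and an independent random variable. Hence $\Phi(B\xi)\le\Phi(\xi)$.

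Fix integers $k,R\ge1$. The fractional parts $y_j$ of $\log_B(km^j)$ are equidistributed in $[0,1]$, and $\Phi(km^j)\le\Phi(B^{R+y_j})$ for all large $j$. Thus
\[
\limsup_{J\to\infty}\frac1J\sum_{j=0}^{J-1}|\widehat\sigma(\pm km^j)|
\le\int_0^1\Phi(B^{R+y})\,dy
\le\frac1{B^R\log B}\int_0^{B^{R+1}}\Phi(\xi)\,d\xi.
\]
As $Z$ has no atoms, Wiener's lemma shows that the right side tends to $0$ as $R\to\infty$. So $\frac1J\sum_{j<J}(T_m^j)_*\sigma$ tends to Lebesgue measure, and Proposition~\ref{prop:dense} applies. \qed

\section{Proof of Proposition~\ref{prop:equi}}\label{sec:equi}

Let $\cC$ be the algebra of smooth real functions on $X$ that are constant outside a compact set. Fix a basis of the Lie algebra of $G$, acting on functions by differentiation of the left action on $X$. Let $\|f\|_q$ be the largest supremum norm of a derivative of $f$ of order at most $q$. We use exponential mixing in the following standard form, where $\|\gamma\|$ is the operator norm.

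\begin{thm}[{\cite[Corollary 3.5]{KM99}, \cite[Theorem 2.1]{KM12}}]\label{thm:mixing}
There are $0<\kappa<1$ and $q\ge1$, depending only on $d$, such that for all $\gamma\in G$ and $f_1,f_2\in\cC$,
\[
\Big|\int_Xf_1(\gamma x)f_2(x)\,d\mu(x)-\mu(f_1)\mu(f_2)\Big|
\ll\|\gamma\|^{-\kappa}\|f_1\|_q\|f_2\|_q.
\]
\end{thm}

(The references use $L^2$ Sobolev norms, which our norms dominate, and decay exponential in the distance from $\gamma$ to the identity, which is $\gg\log\|\gamma\|$.)

\begin{lem}\label{lem:torus}
There is $\delta=\delta(d)>0$ such that for all $\psi\in\cC$ and $t\ge0$,
\[
\int_{\TT^d}\psi(g_th(s))\,ds=\mu(\psi)+O(e^{-\delta t}\|\psi\|_q).
\]
\end{lem}

\begin{proof}
Let $P\subset G$ be the group of block lower triangular matrices, with diagonal blocks of sizes $d$ and $1$. Its Lie algebra is complementary to that of $u(\RR^d)$, and $h(\TT^d)$ is a compact embedded torus. So, for a small neighbourhood $V$ of the identity in $P$, the map $(p,s)\mapsto ph(s)$ is a diffeomorphism of $V\times\TT^d$ onto an open subset of $X$. In these coordinates $\mu$ is $dp\,ds$, where $dp$ is a left Haar measure on $P$.

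For small $r>0$, take a smooth $\chi\ge0$ on $P$, supported within $r$ of the identity, with $\int\chi\,dp=1$. View it as a function on $X$ that does not depend on $s$ and vanishes off $Vh(\TT^d)$. We can arrange that $\|\chi\|_q\ll r^{-A}$, where $A=q+\dim P$. Conjugation by $g_t$ fixes the diagonal blocks of $p$ and contracts the lower left block. Hence $g_tpg_{-t}$ is within $O(r)$ of the identity when $\chi(p)\ne0$, and
\begin{align*}
\int_{\TT^d}\psi(g_th(s))\,ds
&=\int_X\psi(g_tx)\chi(x)\,d\mu(x)+O(r\|\psi\|_q)\\
&=\mu(\psi)+O\big((e^{-\kappa t}r^{-A}+r)\|\psi\|_q\big)
\end{align*}
by Theorem~\ref{thm:mixing}. Take $r$ to be a small constant times $e^{-\kappa t/(A+1)}$.
\end{proof}

Now fix $f\in\cC$ with $\mu(f)=0$. From here on, implied constants may depend on $f$, but the exponents do not. For $t\ge1$ put
\[
\varphi_t(s)=f(g_th(s)),\qquad N=e^{(d+1)t}.
\]
Since $g_tu(v/N)=u(v)g_t$, we have
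\begin{equation}\label{eq:shift}
\varphi_t(s+v/N)=f(u(v)g_th(s))\qquad(v\in\RR^d).
\end{equation}

\begin{lem}\label{lem:fourier}
There is $\eta=\eta(d)>0$ such that $\sup_{\xi\in\ZZ^d}|\widehat{\varphi_t}(\xi)|\ll e^{-\eta t}$.
\end{lem}

\begin{proof}
Let $\psi_v(x)=f(u(v)x)f(x)$. Theorem~\ref{thm:mixing} gives $|\mu(\psi_v)|\ll(1+|v|)^{-\kappa}$. Also $\|\psi_v\|_q\ll(1+|v|)^{2q}$, because $\operatorname{Ad}u(v)$ is quadratic in $v$. By \eqref{eq:shift} and Lemma~\ref{lem:torus},
\begin{equation}\label{eq:corr}
\Big|\int_{\TT^d}\varphi_t(s+v/N)\varphi_t(s)\,ds\Big|
\ll(1+|v|)^{-\kappa}+(1+|v|)^{2q}e^{-\delta t}.
\end{equation}
Fix $\xi\in\ZZ^d$, a unit vector $v_0$ and an integer $R\ge1$. The function
\[
\Psi(s)=\frac1R\sum_{j=1}^Re(-j\,\xi\cdot v_0/N)\,\varphi_t(s+jv_0/N)
\]
has the same Fourier coefficient at $\xi$ as $\varphi_t$. Expanding the square and applying \eqref{eq:corr} with $v=(j-j')v_0$, we get
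\[
|\widehat{\varphi_t}(\xi)|^2\le\int_{\TT^d}|\Psi|^2\,ds\ll R^{-\kappa}+R^{2q}e^{-\delta t},
\]
uniformly in $\xi$. Take $R=\lceil e^{\delta t/(2q+\kappa)}\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equi}]
Put $\epsilon_0=\eta/(d+2)$ and $r=e^{-(d+2)t}$. For $i=1,2$, let $\rho_i(s)=(2r)^{-d}\nu_i(B(s,r))$. This is the density of the convolution of $\nu_i$ with the uniform measure on $B(0,r)$. It has integral $1$, so the Frostman bound gives
\[
\|\rho_i\|_{L^2}^2\le\sup\rho_i\ll r^{-\epsilon}.
\]
By \eqref{eq:shift}, $\varphi_t$ has Lipschitz constant $O(N)$. Replacing $\nu_1*\nu_2$ by $\rho_1*\rho_2$ therefore changes the integral of $\varphi_t$ by $O(Nr)=O(e^{-t})$. Parseval's identity, the Cauchy--Schwarz inequality and Lemma~\ref{lem:fourier} now give
\begin{align*}
\Big|\int\varphi_t\,d(\nu_1*\nu_2)\Big|
&\ll e^{-t}+\sum_{\xi\in\ZZ^d}\big|\widehat{\varphi_t}(-\xi)\,\widehat{\rho_1}(\xi)\,\widehat{\rho_2}(\xi)\big|\\
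&\ll e^{-t}+e^{-\eta t}\|\rho_1\|_{L^2}\|\rho_2\|_{L^2}\\
&\ll e^{-t}+e^{-(\eta-(d+2)\epsilon)t}.
\end{align*}
This tends to $0$ because $\epsilon<\epsilon_0$. To conclude, take $f=f_0-\mu(f_0)$ for an arbitrary $f_0\in C_c^\infty(X)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:dense}}\label{sec:dense}

This is a form of the argument for \cite[Theorem 3.2]{BET} and \cite[Proposition 2.6]{ST}, shortened by the fact that the limit is a probability measure.

Let $U\subset Y$ be open and nonempty, and let $V=\bigcup_{j\ge0}F^{-j}U$ be the open set of points whose forward orbit meets $U$. Since $F^{-1}V\subset V$ and $\lambda(V)>0$, ergodicity gives $\lambda(V)=1$. The same inclusion gives $\omega(V)\ge F^j_*\omega(V)$ for all $j\ge0$. As $V$ is open,
\[
\omega(V)\ge\liminf_{J\to\infty}\frac1J\sum_{j=0}^{J-1}F^j_*\omega(V)\ge\lambda(V)=1.
\]
Letting $U$ run through a countable base of $Y$ gives $\omega(D(F))=1$. \qed

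\begin{thebibliography}{99}

\bibitem{BHZ} T. B\'enard, W. He and H. Zhang, {\em Khintchine dichotomy and Schmidt estimates for self-similar measures on $\RR^d$}, arXiv:2508.09076.

\bibitem{BET} V. Bergelson, M. Einsiedler and J. Tseng, {\em Simultaneous dense and nondense orbits for commuting maps}, Israel J. Math. 210 (2015), 23--45.

\bibitem{Cas} J. W. S. Cassels, {\em On a problem of Steinhaus about normal numbers}, Colloq. Math. 7 (1959), 95--101.

\bibitem{DJ} S. Datta and S. Jana, {\em On Fourier asymptotics and effective equidistribution}, arXiv:2407.11961.

\bibitem{EFS} M. Einsiedler, L. Fishman and U. Shapira, {\em Diophantine approximations on fractals}, Geom. Funct. Anal. 21 (2011), 14--35.

\bibitem{EK} M. Einsiedler and S. Kadyrov, {\em Entropy and escape of mass for $\SL_3(\ZZ)\backslash\SL_3(\RR)$}, Israel J. Math. 190 (2012), 253--288.

\bibitem{EKL} M. Einsiedler, A. Katok and E. Lindenstrauss, {\em Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann. of Math. 164 (2006), 513--560.

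\bibitem{ES} M. Einsiedler and K. Schmidt, {\em Markov partitions and homoclinic points of algebraic $\ZZ^d$-actions}, Proc. Steklov Inst. Math. 216 (1997), 259--279.

\bibitem{Hoc} M. Hochman, {\em A short proof of Host's equidistribution theorem}, Israel J. Math. 251 (2022), 527--539.

\bibitem{Kad} S. Kadyrov, {\em Entropy and escape of mass for Hilbert modular spaces}, J. Lie Theory 22 (2012), 701--722.

\bibitem{KL} O. Khalil and M. Luethi, {\em Random walks, spectral gaps, and Khintchine's theorem on fractals}, Invent. Math. 232 (2023), 713--831.

\bibitem{KM96} D. Kleinbock and G. Margulis, {\em Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, in Sinai's Moscow Seminar on Dynamical Systems, Amer. Math. Soc., 1996, 141--172.

\bibitem{KM99} D. Kleinbock and G. Margulis, {\em Logarithm laws for flows on homogeneous spaces}, Invent. Math. 138 (1999), 451--494.

\bibitem{KM12} D. Kleinbock and G. Margulis, {\em On effective equidistribution of expanding translates of certain orbits in the space of lattices}, in Number Theory, Analysis and Geometry, Springer, 2012, 385--396.

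\bibitem{KW} D. Kleinbock and C. Wu, {\em Simultaneously bounded and dense orbits for commuting Cartan actions}, arXiv:2509.05272.

\bibitem{Lin} E. Lindenstrauss, {\em Invariant measures and arithmetic quantum unique ergodicity}, Ann. of Math. 163 (2006), 165--219.

\bibitem{Sch} W. M. Schmidt, {\em On normal numbers}, Pacific J. Math. 10 (1960), 661--672.

\bibitem{Shi} R. Shi, {\em Convergence of measures under diagonal actions on homogeneous spaces}, Adv. Math. 229 (2012), 1417--1434.

\bibitem{ST} R. Shi and J. Tseng, {\em Simultaneous dense and nondense orbits and the space of lattices}, Int. Math. Res. Not. (2015). Statements are numbered as in arXiv:1408.3572.

\bibitem{SW} D. Simmons and B. Weiss, {\em Random walks on homogeneous spaces and Diophantine approximation on fractals}, Invent. Math. 216 (2019), 337--394.

\bibitem{Ven} A. Venkatesh, {\em Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. 172 (2010), 989--1094.

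\bibitem{Ver} A. M. Vershik, {\em Arithmetic isomorphism of hyperbolic toral automorphisms and sofic shifts}, Funct. Anal. Appl. 26 (1992), 170--173.

\end{thebibliography}
\end{document}
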